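\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Link}{L}
\DeclareMathOperator{\Cos}{Cos}

\title[Linking numbers at the boundary of Teichm\"uller space]{Linking numbers of closed geodesics\\ at the boundary of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The oriented closed geodesics of a hyperbolic orbifold lift to knots in its unit tangent bundle. For the modular orbifold, C.-L. Simon recovered the linking number of two such knots as the limit of $\frac12\sum\cos^2(\theta/2)$, a sum over their intersection angles, when the metric tends to the only boundary point of the Teichm\"uller space. He asked what becomes of this limit on other surfaces.

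We answer for every non-elementary finitely generated Fuchsian group and every point of the Thurston boundary. Near a filling lamination, the sum is asymptotically the linking number minus an explicit form of finite rank. We determine the boundary points at which the limit exists: on a closed surface they are the maximal laminations. We also determine those at which the correction vanishes. Among the groups which can be deformed, exactly two satisfy the uncorrected formula on the whole boundary: the modular group and the Hecke group of signature $(2,4,\infty)$.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context and motivation}

The periodic orbits of the geodesic flow of the modular orbifold are knots in the complement of a trefoil, and \'E. Ghys \cite{Ghys} raised the problem of understanding their mutual linking numbers. Opening the cusp into a funnel gives a family of metrics $\rho_q$. The main theorem of Simon \cite{Simon} states that for two primitive hyperbolic conjugacy classes $A,B$ of the modular group, whose geodesics meet at angles $\theta_q$,
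\begin{equation}\label{eq:Simon}
\tfrac12\sum\cos^2\tfrac{\theta_q}{2}\ \xrightarrow[q\to\infty]{}\ \lk(A,B).
\end{equation}
The sum makes sense on any hyperbolic surface, and \cite[\S8.1]{Simon} asks for the meaning of its limits at the boundary of Teichm\"uller space.

Linking numbers of modular knots have also been expressed through modular cocycles, topographs and modular integrals \cite{DIT,Rickards,Matsusaka}. For other Fuchsian groups they have been computed from templates \cite{Dehornoy} and from Poincar\'e series \cite{DR}. To our knowledge, \eqref{eq:Simon} has remained the only case in which the boundary values of the sum were related to linking numbers. We treat all groups and all boundary points.

\subsection*{Linking functions of Fuchsian groups}

Let $\OO$ be a compact connected oriented $2$-orbifold with Euler characteristic $\chi<0$, possibly with cone points and boundary, and let $\Gamma$ be its fundamental group. Every non-elementary finitely generated Fuchsian group arises in this way. The Teichm\"uller space consists of the marked hyperbolic metrics $\rho$ with geodesic boundary. The boundary lengths are free, so cusps are opened as in \eqref{eq:Simon}. Its Thurston boundary consists of projective measured laminations $\lambda$, which may contain arcs.

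A \emph{cycle} is a finite real combination of oriented closed geodesics. Summing over the intersection angles $\theta\in\,]0,\pi[$ between oriented geodesics defines a bilinear form on cycles,
\[
\Link_\rho(A,B)=\tfrac12\sum_{A\times B}\cos^2\tfrac\theta2 .
\]
Simon's second function is $\Cos_\rho=2\Link_\rho-\frac12I$, where $I$ is the geometric intersection number, so our results determine its boundary values as well.

Let $\widehat\OO$ be obtained by capping off $\partial\OO$ with discs. Let $\widehat U$ be the unit tangent bundle of $\OO$, Dehn filled so that the lifts of the boundary geodesics bound discs, and oriented by the contact form of the geodesic flow. For the modular group, $\widehat U$ is the $3$-sphere. A cycle is \emph{null-homologous} if it vanishes in $H_1(\widehat\OO;\R)\cong H_1(\widehat U;\R)$, which is automatic in genus zero. Two such cycles have a linking number $\lk(A,B)$ in $\widehat U$. Self-linking numbers are defined by pushing a geodesic to an equidistant curve.

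\subsection*{Linking numbers from boundary values}

We begin with closed surfaces. A measured lamination is \emph{maximal} if its complement consists of ideal triangles, which holds almost everywhere on the boundary (see \cite{MS}). In the universal cover, say that such a triangle $\Delta$ is on the left of a geodesic if at least two of its vertices are. A null-homologous cycle $A$ then has winding numbers $w_\Delta(A)$: they increase by one from the right to the left of each lift of $A$, and their sum over the $2|\chi|$ triangles of the surface is zero.

\begin{Theorem}[Closed surfaces]\label{Thm:closed}
On a closed surface, $\Link_\rho(A,B)$ has a limit as $\rho\to\lambda$ for all $A,B$ if and only if $\lambda$ is maximal. In that case, for null-homologous cycles,
\[
\Link_\rho(A,B)\ \xrightarrow[\rho\to\lambda]{}\ \lk(A,B)-\tfrac12\sum_\Delta w_\Delta(A)\,w_\Delta(B).
\]
\end{Theorem}

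This is a special case of the next two theorems. On a general orbifold, say that $\lambda$ \emph{fills} if $i(\lambda,g)>0$ for all $g\in\Gamma$ of infinite order. Let $V$ be the set of complementary regions of its lift to the universal cover. A region $v$ is bounded by $k_v\ge3$ leaves, and its stabiliser $\Gamma_v$ is cyclic of order $m_v$. Two consecutive leaves are separated by a \emph{corner}, which is an ideal vertex or a segment of the boundary. The winding numbers $w_v(A)$ are given in this generality by \eqref{eq:wv}.

One point at infinity behind each leaf of $v$ spans an ideal $k_v$-gon $P_v$, whose shape depends on $\rho$. For an oriented diagonal $\delta$ of $P_v$, let $A_\delta$ count the lifts of $A$ which enter and leave $v$ through the same leaves as $\delta$. If two diagonals $\delta,\delta'$ have the sets of corners $S,S'$ on their left, put
\begin{equation}\label{eq:e}
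e_\rho(\delta,\delta')=|S\cap S'|-\frac{(|S|-1)(|S'|-1)}{k_v-2}-
\begin{cases}
\cos^2\frac\theta2&\text{if $\delta,\delta'$ cross at an angle $\theta$,}\\
1&\text{if $S\subset S'$ or $S'\subset S$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{Theorem}[Linking function near a filling lamination]\label{Thm:main}
Let $\lambda$ fill $\OO$ and let $A,B$ be null-homologous cycles. As $\rho\to\lambda$,
\begin{equation}\label{eq:main}
\Link_\rho(A,B)=\lk(A,B)-\sum_{v\in\Gamma\backslash V}\frac1{2m_v}\Big((k_v-2)\,w_v(A)w_v(B)+\sum_{\delta,\delta'}A_\delta B_{\delta'}\,e_\rho(\delta,\delta')\Big)+o(1),
\end{equation}
where $\delta,\delta'$ range over the oriented diagonals of $P_v$.
\end{Theorem}

The correction involves only finitely many linear forms in $A$. So at every filling lamination, $\Link_\rho$ converges to $\lk$ on a space of cycles of finite codimension.

\subsection*{The range of validity}

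Call $\lambda$ \emph{rigid} if it fills and one of the following holds:
\begin{itemize}
\item every region has $k_v=3$, or $k_v=m_v$, or $(k_v,m_v)=(4,2)$;
\item $\OO$ is a closed torus with one cone point.
\end{itemize}
In the first case $\OO\setminus\lambda$ consists of triangles, monogons around a cone point, and bigons around a cone point of order two.

\begin{Theorem}[Existence of boundary values]\label{Thm:exist}
For every $\OO$ and every boundary point $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\Link_\rho(A,B)$ converges as $\rho\to\lambda$ for all cycles $A,B$;
\item it converges for all null-homologous cycles $A,B$;
\item $\lambda$ is rigid.
\end{enumerate}
On null-homologous cycles, the limit is then given by \eqref{eq:main} with every $P_v$ regular.
\end{Theorem}

\begin{Theorem}[The uncorrected formula]\label{Thm:exact}
We have $\Link_\rho\to\lk$ on null-homologous cycles as $\rho\to\lambda$ if and only if $\lambda$ fills and $\OO\setminus\lambda$ is a single region, with $(k_v,m_v)$ among $(3,1)$, $(3,3)$, $(4,2)$, $(4,4)$.

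When the Thurston boundary is not empty, this holds at all of its points if and only if $\OO$ is a disc with two cone points of orders $(2,3)$ or $(2,4)$.
\end{Theorem}

\subsection*{Methods and earlier work}

The proof of \eqref{eq:Simon} in \cite{Simon} counts crossings on the Lorenz template. We start instead from an identity valid in every metric, which gives $\lk$ as a sum of angles plus an integral of winding numbers (Proposition \ref{Prop:GB}). It is a Gauss--Bonnet version of the Euler characteristic formula of Dang and Rivi\`ere \cite{DR}, and is close to the integral formulae for Arnold's invariant $J^+$ of Lanzat--Polyak \cite{LP} and Friesen \cite{Friesen}. We use it as a tool and claim no novelty for its principle.

That an angle tends to $0$ or $\pi$ when two axes overlap in the limiting tree is the mechanism of \cite{Simon}. It also underlies the boundary values of Wolpert's skew-symmetric cosine sum in \cite{Bonahon,MS}. The additional step for Theorem \ref{Thm:main} is to follow the area, which concentrates in the polygons $P_v$. For Theorem \ref{Thm:exist} we show that $\Link_\rho$ detects the shapes of these polygons, and decide when the shapes can vary.

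\section{Fuchsian groups: cycles, laminations and trees}

\subsection{Cycles and angles}

Fix a reference metric, so that $\Gamma$ acts on the disc $\HH$. Let $X\subset\partial\HH$ be the set of fixed points of its elements of infinite order. Every metric $\rho$ embeds $X$ in $\partial\HH$ equivariantly and with the same cyclic order. Hence geodesics and ideal polygons with vertices in $X$ can be drawn in every metric, and we omit $\rho$ from their notation.

We regard a cycle $A$ as a $\Gamma$-invariant function $\alpha\mapsto A(\alpha)$ on oriented axes, supported on finitely many orbits. If $g$ is the $p$-th power of a primitive element, the cycle $[g]$ equals $p$ on the orbit of its axis. The axes of a cycle form a locally finite family, so only finitely many have Euclidean diameter above a given $\varepsilon>0$.

The symbol $\sum_{A\times B}$ denotes the finite sum over the $\Gamma$-orbits of ordered pairs of crossing axes $(\alpha,\beta)$, with weights $A(\alpha)B(\beta)$. The group acts freely on these pairs. Placing the crossing at the centre of the disc shows that its angle satisfies
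\begin{equation}\label{eq:angle}
\sin^2\frac\theta2=\frac{|\alpha_+-\beta_+|\,|\alpha_--\beta_-|}{|\alpha_+-\alpha_-|\,|\beta_+-\beta_-|}=\frac1{\cosh^2(d/2)},
\end{equation}
where $d$ is the distance between the geodesics $(\alpha_+,\beta_+)$ and $(\alpha_-,\beta_-)$.

Let $\one_\alpha$ be the indicator of the half-plane on the left of $\alpha$. A null-homologous cycle $A$ has a \emph{winding function} $w_A$ on $\widehat\OO$, the multiplicity of a $2$-chain bounded by $A$. On the universal cover of $\OO$ it satisfies the first of the following equations, and we normalise it by the second:
\begin{equation}\label{eq:wA}
w_A(z)-w_A(z')=\sum_\alpha A(\alpha)\big(\one_\alpha(z)-\one_\alpha(z')\big),\qquad\int_\OO w_A=0.
\end{equation}
Integrals are taken for the area of $\rho$. The number of regions into which $A$ cuts $\OO$ is bounded independently of $\rho$, hence so is $|w_A|$.

\subsection{Measured laminations and dual trees}

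Our measured laminations are non-zero, and their leaves are complete geodesics in the interior of $\OO$ or arcs orthogonal to $\partial\OO$. We view them as $\Gamma$-invariant objects in the universal cover, and refer to \cite{PH,ALPS} for background. We write $\rho\to\lambda$ if there are scales $s\to\infty$ such that $\ell_\rho(g)/s\to i(\lambda,g)$ for all $g\in\Gamma$. This involves countably many conditions, so diagonal extraction is available.

The space of leaves and regions, with the distance given by the transverse measure, is the dual real tree $T$. An element $g$ acts on it with translation length $i(\lambda,g)$. If $x\neq x'$ in $X$ are fixed by elements of positive translation length, the geodesic $(x,x')$ projects to a bi-infinite \emph{line} of $T$.

\begin{Lemma}[Separation]\label{Lem:sep}
If the lines $(x,x')$ and $(y,y')$ are disjoint in $T$, then the distance between the corresponding geodesics of $\HH$ tends to infinity as $\rho\to\lambda$.
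\end{Lemma}

\begin{proof}
Consider a sequence $\rho_n\to\lambda$ with scales $s_n$. By \cite{Bestvina,Paulin}, and because a minimal irreducible action on a tree is determined by its lengths \cite{CM}, there are along a subsequence points $o_n\in\HH$ and $o\in T$ with $d(o_n,go_n)/s_n\to d_T(o,go)$ for all $g$.

Write two of our four points as attracting points $g^+,h^+$. Choose $N$ so that the translation lengths of $g^N$ and $h^N$ in $T$ exceed the Gromov product $(g^+|h^+)_o$. In both spaces, $(g^Np\,|\,g^+)_p$ is at least the translation length of $g^N$, for every point $p$. Hyperbolicity then gives
\[
(g^+|h^+)_o=(g^No\,|\,h^No)_o,\qquad (g^+|h^+)_{o_n}=(g^No_n|\,h^No_n)_{o_n}+O(1).
\]
So the rescaled Gromov products of the four points converge. Now $(x|x')+(y|y')-(x|y)-(x'|y')$ does not depend on the base point. In $T$ it is the distance between the two lines. In $\HH$ it is at most the distance between the two geodesics, as one sees by taking the base point on the first.
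\end{proof}

\subsection{The regions of a filling lamination}

Suppose that $\lambda$ fills. If $\OO$ is closed, then $\lambda$ is minimal, also in every finite cover, and its regions are ideal polygons. Otherwise $\lambda$ is a weighted system of arcs, and its regions are right-angled polygons whose sides are alternately leaves and corners. In both cases $v$ has area $(k_v-2)\pi$, so
\begin{equation}\label{eq:count}
\sum_{v\in\Gamma\backslash V}\frac{k_v-2}{m_v}=2|\chi|.
\end{equation}

The regions are the branch points of $T$. No leaf ends in $X$, so the $k=k_v$ leaves of $v$ cut $X$ into intervals $J_i$, indexed counterclockwise by $i\in\Z/k$. These correspond to the directions of $T$ at $v$. An ideal triangle with vertices in $X$ is \emph{centred at $v$} if its vertices lie in three different intervals. Each such triangle has exactly one centre, that of the tripod it spans in $T$.

The rotation group $\Gamma_v$ permutes the intervals freely. We may therefore choose points $x_i\in J_i$ for all $v$ in a $\Gamma$-equivariant way. These are the vertices of $P_v$. An axis \emph{follows} the diagonal $\delta=(i,j)$ if it runs from $J_i$ to $J_j$. As $J_i$ and $J_j$ are not adjacent, finitely many axes of $A$ do so, and $A_\delta$ is their total weight. We write $\bar\delta=(j,i)$.

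For an oriented geodesic $\alpha$ with ends in $X$ and with $l$ corners of $v$ on its left, put
\[
\tau_v(\alpha)=0\ \text{ if } l=0,\qquad \tau_v(\alpha)=\frac{l-1}{k-2}\ \text{ if } 0<l<k,\qquad \tau_v(\alpha)=1\ \text{ if } l=k.
\]
For a diagonal or a side of $P_v$, this is the proportion of the area of $P_v$ on its left, in every metric.

\section{From hyperbolic metrics to ideal polygons}

In this section $\lambda$ fills and $\rho\to\lambda$. A set depending on $\rho$ is \emph{negligible} if its area tends to zero. For $y\neq y'$ in an interval $J_i$ at $v$, let $H(y,y')$ be the half-plane bounded by $(y,y')$ which faces away from the other intervals.

\subsection{Angles}

\begin{Lemma}[Moving the endpoints]\label{Lem:move}
Let $\Delta$ be an ideal triangle centred at $v$, or the polygon $P_v$.
\begin{enumerate}
\item For $y\ne y'$ in $J_i$, the set $\Delta\cap H(y,y')$ is negligible.
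\item If $\alpha,\alpha'$ both run from $J_i$ to $J_j$ with $i\neq j$, then $\one_\alpha=\one_{\alpha'}$ on $\Delta$ outside a negligible set.
\end{enumerate}
\end{Lemma}

\begin{proof}
It suffices to treat triangles. The incentre of an ideal triangle is at a fixed distance from its sides, and the area of the triangle outside the ball of radius $R$ about the incentre tends to $0$ as $R\to\infty$.

One side of $\Delta$ has no end in $J_i$, so its line is disjoint from the line $(y,y')$. By Lemma \ref{Lem:sep}, the incentre of $\Delta$ moves infinitely far from $H(y,y')$, which proves (1). For $z\in J_j$ it also moves infinitely far from the incentre of the triangle $(y,y',z)$, so this triangle meets $\Delta$ in a negligible set. The left half-planes of $(y,z)$ and $(y',z)$ differ by the union of this triangle and $H(y,y')$. Moving one endpoint at a time proves (2).
\end{proof}

The lines of two crossing axes meet in $T$, for otherwise a leaf would separate the axes. Either they share a non-degenerate segment, or they meet only at a branch point, where they follow two crossing diagonals.

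\begin{Lemma}[Limits of the angles]\label{Lem:angles}
In the first case the angle tends to $0$ or $\pi$, according as the orientations agree or not along the segment. In the second case it differs by $o(1)$ from the angle between the two diagonals.
\end{Lemma}

\begin{proof}
If the orientations of $\alpha$ and $\beta$ agree along a segment, the lines $(\alpha_+,\beta_+)$ and $(\alpha_-,\beta_-)$ are disjoint. Then $\theta\to0$ by Lemma \ref{Lem:sep} and \eqref{eq:angle}. Reversing $\beta$ changes $\theta$ into $\pi-\theta$.

In the second case the four endpoints lie in four different intervals, and we move them one at a time. Replacing $\alpha=(y,z)$ by $(y',z)$ changes its angle with $\beta$ by the area of the triangle bounded by these three geodesics, up to sign. This triangle is the part of the ideal triangle $(y,y',z)$ beyond $\beta$. It is negligible because $\beta$ moves infinitely far from $(y,y')$.
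\end{proof}

Let $N_\lambda(A,B)$ be the weighted number of crossings in $A\times B$ whose lines share a segment with the same orientation. The lemma gives, for arbitrary cycles,
\begin{equation}\label{eq:allcycles}
\Link_\rho(A,B)=\tfrac12N_\lambda(A,B)+\sum_{v\in\Gamma\backslash V}\frac1{2m_v}\sum_{\delta,\delta'\text{ crossing}}A_\delta B_{\delta'}\cos^2\frac{\theta_\rho(\delta,\delta')}2+o(1).
\end{equation}

\subsection{Areas and winding numbers}

\begin{Lemma}[Concentration of the area]\label{Lem:area}
For any uniformly bounded family of measurable functions $f=f_\rho$ on $\OO$, lifted to the universal cover,
\[
\int_\OO f=\sum_{v\in\Gamma\backslash V}\frac1{m_v}\int_{P_v}f+o(1).
\]
\end{Lemma}

\begin{proof}
Passing to a finite cover multiplies both sides by its degree, so we may assume that $\Gamma$ is torsion free. Cut $\OO$ into pairs of pants, and each of them into two ideal triangles spiralling onto its boundary. This gives a $\Gamma$-invariant family of triangles with vertices in $X$, forming $2|\chi|$ orbits. In every metric they have disjoint interiors and cover $\OO$ up to a null set.

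Let $\Delta$ be one of them, centred at $v$, with vertices in $J_i,J_j,J_l$. By Lemma \ref{Lem:move}(2), it is contained in the triangle $(x_i,x_j,x_l)\subset P_v$ up to a negligible set. Comparing areas, at most $k_v-2$ triangles of the family are centred at $v$. By \eqref{eq:count} there are exactly $k_v-2$ for every $v$. Their union therefore differs from $P_v$ by a negligible set.
\end{proof}

Put $f_{v,A}=\sum_\delta A_\delta\,(\one_\delta-\tau_v(\delta))$, summed over the oriented diagonals of $P_v$. This function has mean zero on $P_v$.

\begin{Lemma}[Limits of the winding functions]\label{Lem:wind}
For a null-homologous cycle $A$, there is a unique $\Gamma$-invariant function $v\mapsto w_v(A)$ such that
\begin{equation}\label{eq:wv}
w_v(A)-w_{v'}(A)=\sum_\alpha A(\alpha)\big(\tau_v(\alpha)-\tau_{v'}(\alpha)\big),\qquad\sum_{v\in\Gamma\backslash V}\frac{k_v-2}{m_v}\,w_v(A)=0,
\end{equation}
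the first sum having finite support. Moreover $\lVert w_A-w_v(A)-f_{v,A}\rVert_{L^2(P_v)}\to0$.
\end{Lemma}

\begin{proof}
We claim that outside a single negligible set $E_v\subset P_v$, every axis $\alpha$ of $A$ satisfies $\one_\alpha=\one_\delta$ if it follows a diagonal $\delta$ at $v$, and $\one_\alpha=\tau_v(\alpha)\in\{0,1\}$ otherwise.

For each individual axis this is Lemma \ref{Lem:move}. We may thus discard finitely many axes, and assume that $\alpha$ cuts off a very small arc of the reference circle. If the interior of this arc contains no $x_i$, then $\alpha$ misses the interior of $P_v$ in every metric and $\one_\alpha=\tau_v(\alpha)$ there. If it contains $x_i$, both ends of $\alpha$ lie in $J_i$. The ends of these axes accumulate only at $x_i$, so all of them lie in one closed half-plane $H(y,y')$ with $y,y'\in J_i$. Lemma \ref{Lem:move}(1) proves the claim. We choose the sets $E_v$ equivariantly.

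By the claim and \eqref{eq:wA}, the function $w_A-f_{v,A}$ is a constant $u_v=u_v(\rho)$ on $P_v\setminus E_v$. These constants are $\Gamma$-invariant and satisfy the first equation of \eqref{eq:wv}. That sum is finite because finitely many axes separate two given points or follow a diagonal at $v$ or $v'$.

Since $w_A$ is uniformly bounded and has mean zero, Lemma \ref{Lem:area} gives $\sum\frac{k_v-2}{m_v}u_v=o(1)$. Subtracting from the $u_v$ their weighted mean produces a solution of \eqref{eq:wv}. It is unique, hence independent of $\rho$, and $u_v\to w_v(A)$.
\end{proof}

\section{The unit tangent bundle and its linking form}

\subsection{Linking numbers from angles and areas}

The manifold $\widehat U$ is Seifert fibred over $\widehat\OO$ with Euler number $\chi\neq0$, which explains why they have the same first real homology. The lifts of closed geodesics move by isotopy with $\rho$, so $\lk$ does not depend on the metric.

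\begin{Proposition}[Gauss--Bonnet formula]\label{Prop:GB}
For null-homologous cycles and every metric $\rho$,
\[
\lk(A,B)=\frac1{2\pi}\sum_{A\times B}(\pi-\theta)+\frac1{2\pi}\int_\OO w_Aw_B.
\]
\end{Proposition}

\begin{proof}
A finite cover of $\OO$ induces a cover of $\widehat U$, branched only along the cores of the added solid tori. Replacing the cycles by their preimages multiplies the three terms by the degree. So we may assume that $\OO$ is a surface, and then $\widehat U\to\widehat\OO$ is a circle bundle.

Let $\eta$ be the Levi-Civita connection form, with integral $1$ on the fibres. It vanishes along the lifts of geodesics, so it extends as a flat connection over the added discs. We have $d\eta=\mu$, where $\mu$ is the area form divided by $2\pi$ on $\OO$, and is zero on the discs.

Over each geodesic of $A$ lies an immersed torus, and the current $dw_A$ on $\widehat U$ is the weighted sum of these tori. On each torus let $\phi\in\,]0,2\pi[$ be the counterclockwise angle from the tangent of the geodesic, and put $\sigma=(\pi-\phi)/2\pi$. This function jumps by $1$ across the lift $\vec A=\{\phi=0\}$, and $d\sigma=-\eta$ elsewhere. Hence the $1$-current $\omega=\sigma\,dw_A-w_A\eta$ satisfies
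\[
d\omega=[\vec A]-\eta\wedge dw_A-dw_A\wedge\eta-w_A\mu=[\vec A]-w_A\mu .
\]
Here $[\vec A]$ is locally $\delta_0(\phi)\delta_0(y)\,d\phi\wedge dy$, where $x$ runs along the geodesic and $y$ increases to its left. It is Poincar\'e dual to $\vec A$ for the contact orientation $dx\wedge d\phi\wedge dy$.

Let $\vec B_\varepsilon$ be the tangent lift of the curves at a small distance $\varepsilon$ to the left of $B$, and let $\Sigma$ be a real $2$-chain in general position which it bounds. Stokes' formula gives
\[
\lk(A,B)=\int_\Sigma[\vec A]=\int_{\vec B_\varepsilon}\sigma\,dw_A-\int_{\vec B_\varepsilon}w_A\eta+\int_\Sigma w_A\mu .
\]
Let $\varepsilon\to0$. In the first integral, a crossing of $A$ from right to left has $\phi=\theta$ and sign $+$, while a crossing from left to right has $\phi=2\pi-\theta$ and sign $-$. Both contribute $(\pi-\theta)/2\pi$. The second integral tends to $0$ with the geodesic curvature. Finally, the projection of $\Sigma$ to $\widehat\OO$ has multiplicity $w_B$ plus a constant, away from the strips swept out by the push. The constant contributes nothing since $\int w_A\mu=0$, so the third integral tends to $\int w_Aw_B\,\mu$.
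\end{proof}

\subsection{The linking function near a filling lamination}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $\psi(\theta)=1-\frac\theta\pi-\cos^2\frac\theta2$. Proposition \ref{Prop:GB} reads
\begin{equation}\label{eq:diff}
2\big(\lk(A,B)-\Link_\rho(A,B)\big)=\frac1\pi\int_\OO w_Aw_B+\sum_{A\times B}\psi(\theta).
\end{equation}
Apply Lemmas \ref{Lem:area} and \ref{Lem:wind} to the integral. Apply Lemma \ref{Lem:angles} to the sum, noting that $\psi(0)=\psi(\pi)=0$. As $f_{v,A}$ and $f_{v,B}$ have mean zero, we obtain \eqref{eq:main} with
\begin{equation}\label{eq:e2}
e_\rho(\delta,\delta')=\frac1\pi\int_{P_v}\big(\one_\delta-\tau_v(\delta)\big)\big(\one_{\delta'}-\tau_v(\delta')\big)+\psi\big(\theta_\rho(\delta,\delta')\big),
\end{equation}
where the last term is omitted if the diagonals do not cross.

It remains to compare this with \eqref{eq:e}. The first term equals $a-(|S|-1)(|S'|-1)/(k_v-2)$, where $\pi a$ is the area of the part of $P_v$ on the left of both diagonals. If they cross, this part has $|S\cap S'|+1$ ideal vertices and one vertex of angle $\pi-\theta$, so $a=|S\cap S'|-1+\theta/\pi$. If $S$ and $S'$ are nested, then $a=|S\cap S'|-1$. Otherwise the part is empty or is an ideal polygon with $|S\cap S'|+2$ sides, so $a=|S\cap S'|$. Each case gives \eqref{eq:e}.
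\end{proof}

Since $\psi(\pi-\theta)=-\psi(\theta)$, both terms of \eqref{eq:e2} change sign when one diagonal is reversed.

\begin{Example}[The modular group]
Here $\OO$ is a disc with cone points of orders $2$ and $3$. Its only lamination is an arc, with one region and $k_v=m_v=3$. There are no diagonals, and $w_v=0$ by \eqref{eq:wv}. We recover \eqref{eq:Simon}.
\end{Example}

\begin{Example}[A separating curve]
Let a simple geodesic $A$ cut a closed surface into pieces of Euler characteristics $-a$ and $-b$. Then $\Link_\rho(A,A)=0$ for all $\rho$. The function $w_A$ takes the values $\pm b/(a+b)$ and $\mp a/(a+b)$, so $\lk(A,A)=ab/(a+b)$. This number is entirely accounted for by the correction in Theorem \ref{Thm:closed}.
\end{Example}

\section{Existence of the boundary values}

We prove Theorem \ref{Thm:exist}. The implication $(1)\Rightarrow(2)$ is trivial. The first paragraph proves $(3)\Rightarrow(1)$ and gives the value of the limit. The next two prove $(2)\Rightarrow(3)$.

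\subsection{Rigid laminations}\label{subsec:rigid}

Consider the contribution of a region $v$ to \eqref{eq:allcycles} or \eqref{eq:main}. If $k_v=3$ there are no diagonals. If $k_v=m_v$, a rotation permutes the vertices of $P_v$ transitively, so $P_v$ is regular in every metric. If $(k_v,m_v)=(4,2)$, a half-turn reverses both diagonals. Then $A_\delta=A_{\bar\delta}$ and the contribution does not depend on the shape.

Now let $\OO$ be a torus with one cone point of order $m$. Its elliptic involution preserves every metric and every measured lamination. The quotient is a sphere with cone points of orders $(2,2,2,2m)$, with group $\Gamma^+\supset\Gamma$, and for it the right side of \eqref{eq:count} is $1-\frac1m$. A region with stabiliser of order $1$ or $2$ would contribute at least $1$. So there is one orbit of regions, with stabiliser of order $2m$, and $k_v=2m$. Choosing the $x_i$ equivariantly under $\Gamma^+$ makes $P_v$ regular in every metric.

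\subsection{Filling laminations which are not rigid}

Let $\lambda$ fill, and let $\mathcal D$ be the set of oriented diagonals of all the $P_v$. The group $\Gamma$ acts on it freely with finitely many orbits. A function $f$ on $\mathcal D$ is \emph{odd} if $f(\bar\delta)=-f(\delta)$.

\begin{Lemma}[Prescribing the diagonals]\label{Lem:realise}
Every odd $\Gamma$-invariant function on $\mathcal D$ has the form $\delta\mapsto A_\delta-A_{\bar\delta}$ for some null-homologous cycle $A$.
\end{Lemma}

\begin{proof}
By duality, we must show that an odd invariant $f$ vanishes if $\Phi(A)=\sum_{\delta\in\Gamma\backslash\mathcal D}f(\delta)A_\delta$ is zero for all null-homologous $A$. Extend $f$ by zero to the sides $(i,i\pm1)$. Then $\Phi([g])$ is the sum of $f$ over the turns made by one period of the line of $g$.

Fix $v$ with $k=k_v\ge4$, and four distinct indices $i,j,i',j'$. Pairs of fixed points are dense in the square of the limit set, so there are $g,h\in\Gamma$ whose axes run from $J_i$ to $J_j$ and from $J_{i'}$ to $J_{j'}$. The path $[v,gv]\cup g[v,hv]$ is a period of the line of $gh$, with turns $(i,j')$ and $(i',j)$ at the two junctions. As $[gh]-[g]-[h]$ is null-homologous,
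\[
f(i,j')+f(i',j)-f(i,j)-f(i',j')=0.
\]
Hence $t_i=f(i,j)-f(i+1,j)$ does not depend on $j\notin\{i,i+1\}$. Taking $j=i+2$ gives $t_i=f(i,i+2)$, and taking $j=i-1$ gives $t_i=f(i-1,i+1)=t_{i-1}$. So all $t_i$ equal some $t$, and $(k-2)t=f(1,0)-f(k-1,0)=0$. Therefore $f(i,j)=f(i+1,j)=\dots=f(j-1,j)=0$.
\end{proof}

\begin{Lemma}[Splitting a region]\label{Lem:split}
Suppose that $\OO$ is not a torus with one cone point, and let $v$ satisfy $k_v\ge4$ and $n=k_v/m_v\ge2$. For every $j$, the lamination $\lambda$ is a limit of measured laminations in whose dual trees the line $(x_j,x_{j+1})$ is disjoint from all lines joining two other vertices of $P_v$.
\end{Lemma}

\begin{proof}
Let $\gamma_j$ be the geodesic in the region $v$ from the corner before $J_j$ to the corner after $J_{j+1}$, taken orthogonal to these corners if $\OO$ has boundary. Its translates do not cross, since $n\ge2$. It suffices to approximate $\lambda$ by measured laminations having a leaf close to $\gamma_j$. If $\OO$ has boundary, add the orbit of $\gamma_j$ to $\lambda$ with a small weight.

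Suppose that $\OO$ is closed, and work in a regular cover by a closed surface, with deck group $G$. We add to $\lambda$ the orbit of $\gamma_j$, and possibly one more orbit specified below. Take a thin, nearly geodesic, $G$-invariant train track neighbourhood of the resulting lamination. Every geodesic carried through the branch of $\gamma_j$ is then close to $\gamma_j$. If a closed train path runs through that branch, the sum of its $G$-translates gives invariant weights $\nu$, and the laminations $\lambda+\varepsilon\nu$ are as required.

To find such a path, note that each end of $\gamma_j$ follows a half-leaf of $\lambda$. If $\lambda$ is not orientable in the cover, its orientation double cover is minimal. So every half-leaf runs through every branch carrying $\lambda$ in both directions, and the two ends of $\gamma_j$ can be joined.

If $\lambda$ is orientable, the corners of each region are alternately sinks and sources, and $\gamma_j$ joins two corners of the same type. A path through it reverses its direction relative to $\lambda$. By minimality, it can be closed up provided that we also add a diagonal joining two corners of the opposite type. If some element of $\Gamma$ reverses the orientation of $\lambda$, the orbit of $\gamma_j$ already contains one.

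Otherwise $k_{v'}/m_{v'}$ is even for all $v'$. If there is a second orbit of regions, we add in it the orbit of some $\gamma_i$ of the opposite type. If $n\ge6$, we add the orbit of $\gamma_{j+3}$. There remains the case of a single orbit with $n\in\{2,4\}$. No cone point lies on $\lambda$, as it would reverse a leaf. So $\OO$ has at most one cone point, of order $m_v$, and \eqref{eq:count} becomes $n=4\,\mathrm{genus}(\OO)-2$. Thus $n=2$ and $\OO$ is a torus with one cone point, which was excluded.
\end{proof}

\begin{Proposition}
If $\lambda$ fills and is not rigid, then $\Link_\rho(A,B)$ has no limit at $\lambda$ for some null-homologous $A,B$.
\end{Proposition}

\begin{proof}
There is a region $v$ as in Lemma \ref{Lem:split} with $(k_v,n)\ne(4,2)$. Consider the diagonals $\delta'=(-1,1)$ and $\delta=(i,0)$, where $i=2$ if $n\ge3$ and $i=3$ if $n=2$. The images of $\delta'$ under $\Gamma_v$ are the $(j-1,j+1)$ with $j\equiv0\bmod n$. Such an image crosses $\delta$ only if $j$ is an end of $\delta$, so $\delta'$ is the only one that does.

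By Lemma \ref{Lem:realise}, choose null-homologous $A$ realising the indicator of $\Gamma\delta$ minus that of $\Gamma\bar\delta$, and likewise $B$ for $\delta'$. Since $\cos^2\frac\theta2=\frac12+\frac12\cos\theta$ and the cosine is odd in each diagonal, \eqref{eq:allcycles} becomes
\[
\Link_\rho(A,B)=\text{constant}+\tfrac14\cos\theta_\rho(\delta,\delta')+o(1).
\]
By Lemma \ref{Lem:split} with $j=0$, together with Lemma \ref{Lem:sep} and \eqref{eq:angle}, $\lambda$ is a limit of boundary points at which this angle tends to $0$. With $j=-1$, it is a limit of boundary points at which the angle tends to $\pi$. Diagonal extraction gives two sequences of metrics tending to $\lambda$, along which the limits of $\Link_\rho(A,B)$ differ by $\frac12$.
\end{proof}

\subsection{Laminations which do not fill}

If $\lambda$ does not fill, there is a simple closed geodesic $c$ with $i(\lambda,c)=0$: take a closed leaf, or a boundary geodesic of the convex core of a region with infinite stabiliser. Simple means that its lifts do not cross. Thus $c$ may be a component of $\partial\OO$, or a segment between two cone points of order two.

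\begin{Lemma}[Prescribing a length]\label{Lem:length}
For every $\ell>0$ there are metrics $\rho_n\to\lambda$ with $\ell_{\rho_n}(c)=\ell$.
\end{Lemma}

\begin{proof}
Rational weights on a train track approximate $\lambda$ by weighted systems of disjoint simple closed geodesics and arcs which do not cross $c$. By diagonal extraction we may assume that $\lambda$ is such a system.

Start from a metric $\rho_0$ in which $c$ has length $\ell$. Twist by $tw$ along each closed leaf of weight $w$. Along each arc of weight $w$, prolonged into the funnels, insert a hyperbolic strip of width $tw$ with a fixed waist, as in \cite{Thurston}. This gives metrics $\rho_t$ in which the length of $c$ is unchanged.

For $g$ of infinite order we have $\rho_t(g)=M_1\cdots M_r\,\rho_0(g)$, with one translation $M_i$ of length $tw_i$ for each leaf crossed by a period of its axis. The axis of $M_i$ is fixed, and is either that leaf or a perpendicular to it. So $e^{-tw_i/2}M_i$ tends to a projector of rank one. The repelling point of each translation differs from the attracting point of the next, because consecutive leaves have disjoint closures. The limiting product therefore has non-zero trace, and $\ell_{\rho_t}(g)=t\,i(\lambda,g)+O(1)$.
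\end{proof}

\begin{Proposition}
If $\lambda$ does not fill, then $\Link_\rho(Z,Z)$ has no limit at $\lambda$ for some null-homologous $Z$.
\end{Proposition}

\begin{proof}
Cut $\OO$ along $c$ and let $Y$ be a piece with $c$ on its boundary. View $c$ as an element of $\pi_1(Y)$, and choose $g\in\pi_1(Y)$ whose closed geodesic lies in the interior of $Y$. Let $\alpha_j$ be the axis of $c^jg$, and put $Z_j=[c^jg]-j[c]-[g]$.

In the reference metric, $\alpha_j$ converges to the geodesic from $g^{-1}c^-$ to $c^+$, whose projection lies in the interior of $Y$ and spirals onto $c$ at both ends. Choose a collar of $c$ in $Y$ which misses the geodesic of $g$ and meets this spiral only in its two ends. For large $j$, the geodesic of $c^jg$ consists of one arc in the collar and one arc of bounded length outside it.

Up to a bounded number, the crossings in $Z_j\times Z_j$ are therefore the pairs $(\alpha_j,c^{\pm p}\alpha_j)$ for $1\le p\le r$. Here $r$ is the largest integer such that $c^r\alpha_j$ crosses $\alpha_j$, and $r\to\infty$ with $j$. Crossing does not depend on the metric. Denoting the angles by $\theta_p$, we get
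\[
\Link_\rho(Z_j,Z_j)=r-\sum_{p=1}^r\sin^2\frac{\theta_p}2+O(1)
\]
uniformly in $j$ and $\rho$.

In the upper half-plane, let $\rho(c)$ be $z\mapsto e^\ell z$, and let $e^D>1$ be the ratio of the ends of $\alpha_j$. Then $r\ell<D\le(r+1)\ell$, and \eqref{eq:angle} gives $\sin(\theta_p/2)=\sinh(p\ell/2)/\sinh(D/2)$. For $\ell=1$ the sum above is at most $\sum e^{p-r}<2$. For $\ell=1/(r+1)$ it is at least $\sum p^2/4(r+1)^2\ge r/24$.

Fix $j$ large. The values of $\Link_\rho(Z_j,Z_j)$ on these two level sets of $\ell$ then differ by at least $1$. Both level sets accumulate at $\lambda$ by Lemma \ref{Lem:length}.
\end{proof}

This completes the proof of Theorem \ref{Thm:exist}. On a closed surface rigid means maximal, so Theorem \ref{Thm:closed} follows as well.

\section{Vanishing of the correction}

\subsection{Regular polygons}

In a regular ideal $k$-gon with $k\ge5$, consider the short diagonals $\delta_j=(j+1,j-1)$, each with two corners on its left. Among them, $\delta_0$ crosses only $\delta_{\pm1}$, and \eqref{eq:angle} gives $\sin(\theta/2)=1/(2\cos\frac\pi k)$. By \eqref{eq:e},
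\begin{equation}\label{eq:regular}
\sum_{j\in\Z/k}e(\delta_0,\delta_j)=4-\frac k{k-2}-1-2\cos^2\frac\theta2=2\left(\frac1{4\cos^2(\pi/k)}-\frac1{k-2}\right)>0.
\end{equation}

\begin{Example}[The Hecke group $(2,5,\infty)$]
Write $\Gamma=\langle a\rangle*\langle b\rangle$, with $a$ a rotation by $2\pi/5$ and $b$ a half-turn. Let $n(A)$ be the number of syllables $a^2$ minus the number of syllables $a^3$ in the cyclic word of $A$. There is one boundary point, with one region and $k_v=m_v=5$. By \eqref{eq:main} and \eqref{eq:regular},
\[
\lim\Link_\rho(A,B)=\lk(A,B)-\frac{7-3\sqrt5}6\,n(A)\,n(B).
\]
In particular a boundary value can be irrational.
\end{Example}

\subsection{Proof of Theorem \ref{Thm:exact}}

In the four listed cases, $w_v=0$ by \eqref{eq:wv}. The diagonal terms are absent if $k_v=3$. If $k_v=4$ they cancel, because $A_\delta=A_{\bar\delta}$ and $e_\rho$ is odd. Hence $\Link_\rho\to\lk$.

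Conversely suppose that $\Link_\rho\to\lk$. Then $\lambda$ is rigid by Theorem \ref{Thm:exist}. If some region has $k_v\ge5$, we may take $P_v$ regular by \S\ref{subsec:rigid}. Lemma \ref{Lem:realise} provides a null-homologous $A$ for which $A_\delta-A_{\bar\delta}$ is $1$ on the translates of the $\delta_j$, is $-1$ on their reverses, and is $0$ elsewhere. By \eqref{eq:main} and \eqref{eq:regular}, $\lk(A,A)-\Link_\rho(A,A)$ has a positive limit, a contradiction.

So every region is of one of the four listed types. The same cancellation shows that the sum in \eqref{eq:diff} tends to $0$. Hence $\int_\OO w_A^2\to0$ for every null-homologous $A$. We deduce that there is only one orbit of regions.

Fix a region $v$. Choose $g$ whose axis runs from $J_0$ to $J_1$, and $t$ with both fixed points in $J_2$. The lines of $g$ and $tgt^{-1}$ are disjoint, and the bridge between them is $[v,tv]$. So these elements generate a free group $F$ of rank two, whose minimal subtree branches only at the $F$-translates of $v$ and $tv$.

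Up to a null set, the convex core $Y$ of $F\backslash\HH$ is the union of two spiralling ideal triangles, whose vertices are fixed by elements of $F$. Their centres thus lie in $\Gamma v$. By Lemma \ref{Lem:move}, the image of $Y$ in $\OO$ lies in that of $P_v$ up to a negligible set, so its area is at most $\pi(k_v-2)/m_v+o(1)$.

The cycle $A=\partial Y$ is null-homologous, and $w_A$ is the multiplicity of $Y\to\OO$ minus its mean $1/|\chi|$. So $w_A=-1/|\chi|$ outside the image of $Y$. If there were a second orbit of regions, the area of this set would be bounded below by \eqref{eq:count}, contradicting $\int w_A^2\to0$. This proves the first assertion.

For the second, a simple closed geodesic in the interior of $\OO$ is a boundary point which does not fill. If there is none, then $\OO$ has genus zero, and its cone points and boundary components are three in total. With at least two boundary components, an arc from one of them to itself does not fill. With none, the Thurston boundary is empty. There remains the disc with two cone points. It has a single boundary point, with one region $k_v=m_v=m$ for each cone point of order $m\ge3$. By the first assertion, the uncorrected formula holds exactly for the orders $(2,3)$ and $(2,4)$.\qed

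\section{Further directions of research}

At a lamination which does not fill, we have shown that $\Link_\rho$ has no limit, but we have not described its cluster values. In particular, our theorems do not cover the slices of Teichm\"uller space in which some ends are required to remain cusps.

\begin{Question}
In such a slice, does \eqref{eq:main} hold in the form obtained by letting $m_v\to\infty$, with $k_v/m_v$ fixed, at the regions containing a cusp?
\end{Question}

By \eqref{eq:angle}, the function $\Link_\rho$ depends only on cross-ratios. As suggested in \cite[\S8.1]{Simon}, it can be defined for generalised cross-ratios, such as those of Hitchin representations. It would be interesting to know what replaces the polygons $P_v$ when these degenerate.

\end{document}
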